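\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sft}{\mathsf{t}}
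\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\bY}{\overline{Y}}
\newcommand{\li}{\ell_\infty}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ut}{(\mathbf{u})}
\newcommand{\du}{(\mathbf{d})}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\qwt}{qwt}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generalized Weyl modules and $q$-Toda Dunkl operators]{Generalized Weyl modules and $q$-Toda Dunkl operators in arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

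\begin{abstract}
For every simple Lie algebra, we show that the generating function of the characters of generalized global Weyl modules is a joint eigenfunction of explicit matrix difference operators, which are conjugate to the $q$-Toda Dunkl operators. This removes the simply-laced hypothesis from a theorem of Feigin, Makedonskyi and Orr. We deduce an inverse Chevalley formula for semi-infinite flag manifolds in all types, the formula conjectured by Lenart, Naito, Orr and Sagaki in type $E_8$, and a presentation of the equivariant quantum $K$-ring of $G/B$ in all types.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a complex simple Lie algebra $\fg$, with weight lattice $X$, cone of antidominant weights $X_-$, and Weyl group $W$. To $\la\in X_-$ and $\si\in W$, Feigin, Makedonskyi and Orr \cite{FMO} attach the generalized global Weyl module $\W_{\si(\la)}$. This is a graded cyclic module over $\fn_+\oplus(\fg\otimes t\C[t])$ whose generator has weight $\si(\la)$. Put $F_\si(\la)=\ch\W_{\si(\la)}$ for $\la\in X_-$, and $F_\si(\la)=0$ for all other $\la\in X$. Normalize the invariant form so that long roots have squared length $2$, and consider the vector-valued series
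\begin{equation}\label{E:Omega}
\Om=\Theta(Z)^{-1}\sum_{\la\in X_-}q^{\frac{(\la,\la)}2}Z^{-\la}\sum_{\si\in W}F_\si(\la)\,e_\si,
\qquad
\Theta(Z)=\sum_{\la\in X}q^{\frac{(\la,\la)}2}Z^\la .
\end{equation}
For simply-laced $\fg$, \cite[Theorem B]{FMO} identifies $\Om$, up to a factor independent of $Z$, with the nonsymmetric $q$-Whittaker function of Cherednik and Orr \cite{CO}. Thus $\Om$ is an eigenfunction of the $q$-Toda Dunkl operators. The proof degenerates Cherednik's basic hypergeometric function. That function is not available for the untwisted affinization of a non-simply-laced $\fg$, and this case is left open in \cite{FMO}.

The goal of this paper is to treat all $\fg$ at once, with explicit operators. We begin with the recurrences behind the eigenfunction equations.

\begin{mthm}[Theorem \ref{T:main}]\label{T:A}
Let $\fg$ be any simple Lie algebra, $\mu\in X$ and $\si\in W$. Then for all $\la\in X$,
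\begin{equation}\label{E:A}
X^{-\mu}F_\si(\la)=\sum_{J\in\cA(\si,\mu)}\sgn(J)\,q^{-k_J-(\la-\nu_J,\xi_J)}\,F_{\tau_J}(\la-\nu_J).
\end{equation}
Here $\cA(\si,\mu)$ is a finite set of walks in the quantum Bruhat graph. This set and its statistics are defined in \S\ref{SS:main} and do not depend on $\la$.
\end{mthm}

The operators of \cite{CO} are limits of difference Dunkl operators. The same limiting procedure can be applied in the untwisted setting (see \S\ref{SS:limit}), and we denote the result by $\bY^\mu$.

\begin{mthm}\label{T:B}
Let $\fg$ be any simple Lie algebra.
\begin{enumerate}
\item For each $\mu\in X$ there is a unique matrix difference operator $\hY^\mu$ in the variable $Z$ with $\hY^\mu\Om=X^{-\mu}\Om$. It is given by the finite product \eqref{E:product}, and $\hY^\mu\hY^\nu=\hY^{\mu+\nu}$. Up to a factor independent of $Z$, the series $\Om$ is the only solution of these equations supported on $X_-$. (Theorem \ref{T:eigen})
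\item The limits $\bY^\mu$ exist. If $\fg$ is simply-laced, then $\bY^\mu=\hY^\mu$. (Theorem \ref{T:limit})
\item If $\fg$ is not simply-laced, then $\bY^\mu=\cG\hY^\mu\cG^{-1}$, where $\cG$ is an explicit finite product of unipotent matrices and diagonal matrices of quantum dilogarithms. The series $\cG\Om$ solves the system $\bY^\mu f=X^{-\mu}f$, and $\Om$ itself does not. (Theorem \ref{T:gauge})
\end{enumerate}
\end{mthm}

So the theorem of \cite{FMO} extends to all types, but not verbatim: the factor $\cG$ is needed. Our arguments also apply to dual untwisted affine root systems, with Macdonald polynomials in place of characters. There they give a product formula for every $q$-Toda Dunkl operator of \cite{CO}. In the scalar theory of Braverman and Finkelberg \cite{BF1,BF2}, non-simply-laced types are handled by passing to twisted current algebras.

Identities of the shape \eqref{E:A} are known as inverse Chevalley formulas, because of their meaning in the $K$-theory of semi-infinite flag manifolds \cite{K1,KNS}. Orr \cite{O} used \cite{FMO,CO} to prove that finite formulas exist in simply-laced types. Kouno, Naito, Orr and Sagaki \cite{KNOS} made them explicit for minuscule $\mu$. Lenart, Naito, Orr and Sagaki \cite{LNOS} treated all $\mu$ in types $A$, $D$, $E_6$, $E_7$, and conjectured that their formula holds in type $E_8$. Kouno, Naito and Orr \cite{KNO} treated minuscule $\mu$ in type $C$. All of these explicit formulas start from minuscule weights, and we know of no earlier one in types $B_n$ ($n\ge3$), $F_4$ and $G_2$.

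\begin{mthm}\label{T:C}
Let $G$ be a simply connected simple group with maximal torus $T$.
\begin{enumerate}
\item The inverse Chevalley formula \eqref{E:K} holds for all weights and all semi-infinite Schubert classes. (Corollary \ref{C:K})
\item The formula of \cite{LNOS} holds in type $E_8$. (Theorem \ref{T:E8})
\item The quantum $K$-ring $QK_T(G/B)$ is presented by the explicit relations \eqref{E:QK}, one for each fundamental weight. (Theorem \ref{T:QK})
\end{enumerate}
\end{mthm}

Presentations as in (3) were obtained in type $A$ by Maeno, Naito and Sagaki \cite{MNS} and in type $C$ by Kouno and Naito \cite{KN}. Relations attached to minuscule weights were found recently by Brahma, Huang, Ikeda, Kouno and Yamaguchi \cite{BHIKY}.

Our operators are modeled on the $R$-matrix formula of Lenart and Postnikov \cite{LP} for $K_T(G/B)$ and on its Kac--Moody version \cite{LS}. The underlying Yang--Baxter equation for Bruhat operators goes back to \cite{Dy,BFP}. The new ingredient is to run this construction on Lusztig's semi-infinite order \cite{Lu}, for weights of level zero, from a base point of non-integral level $\ka$. Each wall of the usual alcove arrangement then splits into a wall for Bruhat edges and a wall for quantum edges. Small $\ka>0$ gives the recurrences for Weyl modules, and $\ka$ just below $1$ gives the limit of the Dunkl operators. For non-simply-laced $\fg$, parallel walls collide at intermediate levels, and these collisions produce the dilogarithms in $\cG$.

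Section \ref{S:comb} collects what we need on root systems and Macdonald polynomials. The wall-crossing operators are built in \S\ref{S:wall}, where Theorem \ref{T:A} is proved. Theorems \ref{T:B} and \ref{T:C} are proved in \S\ref{S:whitt} and \S\ref{S:K}. The smallest non-simply-laced example is worked out in \S\ref{S:C2}.

\section{Combinatorics of the graded characters}\label{S:comb}

This section fixes notation and isolates the three properties of the characters that we use. General references are \cite{Ch,M} and \cite[\S2]{FMO}.

\subsection{Affine root systems}
Let $\De\supset\De_+$ be the roots and the positive roots of $\fg$. Let $\al_i$ and $\om_i$ ($i\in I$) be the simple roots and fundamental weights, and let $w_0$ be the longest element of $W$. We put $\tI=I\sqcup\{0\}$ and $\al_0=\de-\theta$, where $\theta$ is one of the following:
\begin{enumerate}
\item[$\ut$] the highest root (untwisted case);
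\item[$\du$] the highest short root (dual untwisted case).
\end{enumerate}
Normalize the form by $(\theta,\theta)=2$, and set $\al^\vee=2\al/(\al,\al)$ and
\[
d_\al=\max\Big(1,\frac{(\al,\al)}2\Big),\quad r_\al=\max\Big(1,\frac2{(\al,\al)}\Big),\quad \al^Y=d_\al\al^\vee=r_\al\al,\quad r=\max_\al r_\al .
\]
Thus $d_\al=1$ in case $\ut$, and $r=1$ in case $\du$. For simply-laced $\fg$ the two cases coincide. Let $Q^Y=\bigoplus_{i\in I}\Z\al_i^Y\subset X$, and let $\hgt:Q^Y\to\Z$ be the linear map with $\hgt\al_i^Y=1$.

The affine roots are the elements $\al+kd_\al\de$ of $\tX=X\oplus\Z\de$, for $\al\in\De$ and $k\in\Z$. We write $\mu\mapsto\overline\mu$ for the projection $\tX\to X$, and we pull the form back along it. The affine Weyl group $W_a=W\ltimes Q^Y$ is generated by the $s_i$, $i\in\tI$. It acts faithfully on $\tX$, with
\[
t_\xi(\mu)=\mu-(\mu,\xi)\de,\qquad s_{\al+kd_\al\de}=s_\al t_{k\al^Y}.
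\]

\subsection{Quantum Bruhat graph}
Define the semi-infinite length by
\[
\li(\si t_\xi)=\ell(\si)+2\hgt\xi .
\]
It equals the Coxeter length when $\xi$ is dominant, and a right translation changes it by a constant. Hence on any finite subset of $W_a$ we may replace $\li$ by $\ell$, after translating on the right by a very dominant element. In particular $\li(s_ix)=\li(x)\pm1$, and for a positive affine root $\be$,
\begin{equation}\label{E:up}
\li(s_\be x)>\li(x)\iff\overline{x^{-1}\be}\in\De_+ .
\end{equation}
We draw an \emph{edge} $x\xrightarrow{\be}s_\be x$ if $\be$ is positive and $\li(s_\be x)=\li(x)+1$. For $\ga\in\De_+$ put $\ga^*=d_\ga\de-\ga$.

\begin{lem}\label{L:edges}
Let $x=\si t_\xi$ and $\ga\in\De_+$, and write $\si^{-1}\ga=\pm\al$ with $\al\in\De_+$.
\begin{enumerate}
\item[(B)] If $\si^{-1}\ga=\al$, then $\ell(s_\ga\si)\ge\ell(\si)+1$. In case of equality there is an edge $x\xrightarrow{\ga}s_\ga\si t_\xi$.
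\item[(Q)] If $\si^{-1}\ga=-\al$, then $\ell(s_\ga\si)\ge\ell(\si)+1-2\hgt\al^Y$. In case of equality there is an edge $x\xrightarrow{\ga^*}s_\ga\si t_{\xi+\al^Y}$.
\end{enumerate}
There are no other edges.
\end{lem}

\begin{proof}
By \eqref{E:up}, the positive roots that increase $\li(x)$ have the form $\be=\si\al+kd_\al\de$ with $\al\in\De_+$. For these $s_\be x=\si s_\al t_{\xi+k\al^Y}$, so the increase is $\ell(\si s_\al)-\ell(\si)+2k\hgt\al^Y$. This number is at least $1$ whenever $\be$ is positive. It can therefore equal $1$ only for the least such $k$, which is $0$ if $\si\al\in\De_+$ and $1$ otherwise.
\end{proof}

The edges (B) and (Q) project to the Bruhat and quantum edges of the quantum Bruhat graph \cite{BFP}. Our labels record multiplication on the left.

\subsection{Macdonald polynomials and characters}
Let $\cP=\Q(q)[X]$, with basis $X^\mu$, and put $X^\de=q$. For $i\in\tI$ consider the operators
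\[
T_i=vs_i+\frac{v-v^{-1}}{X^{\al_i}-1}(s_i-1),\qquad D_i=\frac{1-X^{-\al_i}s_i}{1-X^{-\al_i}}=(vT_i^{-1})\big|_{v=0},
\]
with denominators acting on the left. The $D_i$ satisfy the Leibniz rule
\begin{equation}\label{E:leibniz}
D_i(fm)=s_i(f)\,D_im+\frac{f-s_i(f)}{1-X^{-\al_i}}\,m .
\end{equation}
For $\la\in X_-$, let $E_\la$ be the nonsymmetric Macdonald polynomial and put $E_\la^\si=v^{-\ell(\si)}T_\si E_\la$. Let $\Sigma_\la$ be the set of weights of the irreducible $\fg$-module with lowest weight $\la$. We use the following known facts.
\begin{enumerate}
\item[(M1)] $E_\la$ is supported on $\Sigma_\la$, its coefficient $[X^\la]E_\la$ is $1$, and $T_{t_\xi}E_\la=q^{-(\la,\xi)}v^{2\hgt\xi}E_\la$ for dominant $\xi\in Q^Y$.
\item[(M2)] Let $i\in I$. If $s_i\la=\la$, then $T_iE_\la=vE_\la$. Otherwise
\[
T_iE_\la-\frac{v-v^{-1}}{1-q^{(\la,\al_i^Y)}v^{-2}}E_\la
\]
is a multiple of $E_{s_i\la}$, and so does not contain $X^\la$.
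\item[(M3)] $E_\la^\si$ is regular at $v=0$. Its value there is a sum of monomials $q^aX^\nu$, $a\ge0$, over certain paths from $\si$ in the quantum Bruhat graph. The empty path gives $X^{\si\la}$, and $a>0$ for each path that has a quantum edge.
\end{enumerate}
For (M1) and (M2) see \cite[\S3.3]{Ch}. Fact (M3) is the specialization \cite[Corollary 4.4]{OS} of the Ram--Yip formula \cite{RY}.

For $\la\in X_-$ and $k\in\Z$ define
\[
F_{\si t_\xi}(\la+k\de)=q^{k-(\la,\xi)}\,\frac{E_\la^\si|_{v=0}}{(q)_\la},\qquad (q)_\la=\prod_{i\in I}\prod_{j=1}^{-(\al_i^\vee,\la)}(1-q^{jd_{\al_i}}).
\]
Set $F_x(\la+k\de)=0$ for $\la\in X\setminus X_-$. In case $\ut$, \cite[\S4.2]{FMO} proves that $F_\si(\la)=\ch\W_{\si(\la)}$, so this agrees with the introduction. We need nothing else about the modules.

Part (1) of the next proposition is Kato's Demazure character formula \cite{K1} in case $\ut$. We include a proof that covers both cases.

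\begin{prop}\label{P:char}
\begin{enumerate}
\item For $i\in\tI$ we have $D_iF_x(\la)=F_{s_ix}(\la)$ if $\li(s_ix)<\li(x)$, and $D_iF_x(\la)=F_x(\la)$ otherwise.
\item For $\la\in X_-$, the polynomial $F_\si(\la)$ depends only on $\si\la$. As $\si\la$ runs over $X$, these polynomials form a basis of $\cP$.
\item For $\la\in X_-$ and $i\in I$, we have $[X^\la]F_\id(\la)=1/(q)_\la$ and $[X^\la]F_{s_i}(\la)=q^{-(\la,\al_i^Y)}/(q)_\la$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We may assume that $\la\in X_-$ and that $x$ and $s_ix$ have dominant translation parts. For such an element $y$, (M1) gives $(q)_\la F_y(\la)=(v^{-\ell(y)}T_yE_\la)|_{v=0}$. If $\ell(s_ix)<\ell(x)$, then $v^{-\ell(s_ix)}T_{s_ix}=vT_i^{-1}\cdot v^{-\ell(x)}T_x$. This proves the first case, and the second follows from $D_i^2=D_i$.

(2) The first assertion follows from (M2). All edges leaving $w_0$ are quantum, so $E_\la^{w_0}=X^{w_0\la}$ at $v=q=0$. By (1), the same specialization of $E_\la^\si$ is the classical Demazure character with extremal weight $\si\la$. This is $X^{\si\la}$ plus terms of higher weight. Now fix $\nu\in X_-$. The polynomials with $\si\la\in\Sigma_\nu$ are supported on $\Sigma_\nu$. Their coefficient matrix is unitriangular at $q=0$, hence invertible over $\Q(q)$.

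(3) Take the coefficient of $X^\la$ in (M1) and (M2), and set $v=0$.
\end{proof}

\section{Wall-crossing operators}\label{S:wall}

We now lift multiplication by $X^\mu$ to a space in which the characters are replaced by independent symbols. This space is a combinatorial counterpart of the nil-DAHA module studied in \cite{KNS,O}. The main result is proved in \S\ref{SS:main}.

\subsection{The space of symbols}
Let $M$ be the $\Q(q)$-vector space spanned by symbols $[x,\la]$, for $x\in W_a$ and $\la\in\tX$, subject to
\[
[x,\la+\de]=q[x,\la],\qquad [xt_\xi,\la]=q^{-(\la,\xi)}[x,\la].
\]
Then $M=\bigoplus_{\la\in X}M_\la$, where $M_\la$ has basis $\{[\si,\la]\}_{\si\in W}$. Define $\Phi:M\to\cP$ by $\Phi[x,\la]=F_x(\la)$.

For $\mu\in\tX$, a positive affine root $\be$, and $i\in\tI$, put
\begin{align*}
S^\mu[x,\la]&=[x,\la+x^{-1}\mu],\\
B_\be[x,\la]&=[s_\be x,\la]\ \text{ if $x\xrightarrow{\be}s_\be x$, and $0$ otherwise},\\
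N_i[x,\la]&=[s_ix,\la]\ \text{ if $\li(s_ix)<\li(x)$, and $0$ otherwise},\\
D_i[x,\la]&=[s_ix,\la]\ \text{ if $\li(s_ix)<\li(x)$, and $[x,\la]$ otherwise}.
\end{align*}
These formulas respect the relations in $M$. By Proposition \ref{P:char}(1), $\Phi D_i=D_i\Phi$. The $D_i$ satisfy the braid relations, as the maps $x\mapsto\min(x,s_ix)$ do in any Coxeter group. So $D_y$ is defined for $y\in W_a$, and $D_{w_0}[\si,\la]=[\id,\la]$.

\begin{lem}\label{L:rel}
The following relations hold:
\begin{gather}
B_\be^2=0,\qquad B_\be S^\mu=S^{s_\be\mu}B_\be,\qquad N_iS^\mu=S^{s_i\mu}N_i,\label{E:rel1}\\
D_i=N_i(1+B_{\al_i}),\qquad D_i-1=(1-B_{\al_i})N_i,\label{E:rel2}\\
N_iB_\be=B_{s_i\be}N_i\quad(\be\ne\al_i).\label{E:rel3}
\end{gather}
\end{lem}

\begin{proof}
The first two lines follow directly from the definitions. Each side of \eqref{E:rel3} sends $[x,\la]$ to $[s_is_\be x,\la]$ or to $0$, and both give $0$ unless $\li(s_is_\be x)=\li(x)$. Assume this equality. The left side is then nonzero if and only if $\li(s_\be x)>\li(x)$. The right side is nonzero if and only if $\li(s_{s_i\be}s_ix)>\li(s_ix)$. By \eqref{E:up}, both conditions say that $\overline{x^{-1}\be}\in\De_+$.
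\end{proof}

\subsection{Walls}
For $P=(p,\ka)\in X_\R\times\R$ and an affine root $\be=\al+kd_\al\de$, put
\[
\be^\vee(P)=\frac{2}{(\al,\al)}\big((\al,p)+kd_\al\ka\big)=(\al^\vee,p)+kr_\al\ka .
\]
We write $P+\mu=(p+\overline\mu,\ka)$ and $s_\be P=P-\be^\vee(P)\be$. This defines an action of $W_a$ with $(x\be)^\vee(xP)=\be^\vee(P)$.

A \emph{wall} is a hyperplane $H_{\be,m}=\{P:\be^\vee(P)=m\}$, where $m\in\Z$ and $\be$ is an edge label, that is, $\be=\ga$ or $\be=\ga^*$ for some $\ga\in\De_+$. The walls form a locally finite arrangement. A point on no wall is called \emph{regular}. A \emph{slab} is a region $j/r<\ka<(j+1)/r$ with $j\in\Z$. Since
\begin{equation}\label{E:sum}
\ga^\vee(P)+(\ga^*)^\vee(P)=r_\ga\ka,
\end{equation}
the walls $H_{\ga,m}$ and $H_{\ga^*,m'}$ never meet inside a slab.

Let $P$ and $P'$ be regular points of one slab. Join them by a \emph{generic} path in that slab, meaning one that crosses walls transversally and one at a time. To a crossing of $H_{\be,m}$ attach the factor
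\[
1+S^{m\be}B_\be\ \text{ if $\be^\vee$ decreases},\qquad 1-S^{m\be}B_\be\ \text{ if $\be^\vee$ increases}.
\]
These two factors are inverse to each other by \eqref{E:rel1}. If $x\xrightarrow{\be}s_\be x$, then
\begin{equation}\label{E:step}
S^{m\be}B_\be[x,\la]=[s_\be x,\la-m\,x^{-1}\be].
\end{equation}
Let $R(P',P)$ be the product of the factors met on the way from $P$ to $P'$, written from right to left. We may also insert factors for positive roots that are not edge labels, since $B_\be=0$ for these.

\begin{prop}\label{P:flat}
The operator $R(P',P)$ does not depend on the path.
\end{prop}

\begin{proof}
A slab is convex. So it suffices to show that the product is $1$ along a small loop around a general point $P_0$ of a codimension two intersection of walls.

The roots of the walls through $P_0$ span a plane $\Pi\subset\tX_\R$. If $\de\in\Pi$, these roots would be $\ga$ and $\ga^*$ for a single $\ga$, which \eqref{E:sum} excludes. So the form is positive definite on $\Pi$. The affine roots $\be\in\Pi$ with $\be^\vee(P_0)\in\Z$ therefore form a finite root system $\De'$ of rank two. Let $W'$ be its Weyl group and $\ell'$ its length function. List the positive roots $\be_1,\dots,\be_n$ of $\De'$ in angular order, and put $m_j=\be_j^\vee(P_0)$. Comparing the two halves of the loop, we must show that the product of the factors $1+S^{m_j\be_j}B_{\be_j}$ is the same in increasing and in decreasing order of $j$.

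Apply both products to $[x,\la]$. The terms are indexed by chains of edges from $x$ with increasing, respectively decreasing, labels. Choose $\nu\in\Pi$ with $(\overline{\be}_j^{\,\vee},\nu)=m_j$ for all $j$. Each step \eqref{E:step} preserves $\la-x^{-1}\nu$. Hence a chain ending at $y$ contributes $[y,\la-x^{-1}\nu+y^{-1}\nu]$, which depends only on $y$. It remains to show that there are equally many increasing and decreasing chains from $x$ to $y$.

For each $z\in W'x$, the set $\{\be\in\De':\overline{z^{-1}\be}\in\De_+\}$ is a positive system of $\De'$. Choose $z$ so that this set is $\{\be_1,\dots,\be_n\}$. By \eqref{E:up}, left multiplication by $s_{\be_j}$ increases the function $h(u)=\li(uz)$ on $W'$ exactly when it increases $\ell'(u)$. Write $x=uz$ and $y=u'z$. A chain from $x$ to $y$ forces $u\le u'$ in the Bruhat order of $W'$, and then $h(u')-h(u)\ge\ell'(u')-\ell'(u)$. The chain has $h(u')-h(u)$ steps, each increasing $\ell'$, so it can exist only if equality holds. In that case the chains from $x$ to $y$ are precisely the maximal chains of the Bruhat interval $[u,u']$.

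A Bruhat interval has exactly one maximal chain whose labels increase in a given reflection order \cite[\S4]{Dy}. The angular order and its reverse are both reflection orders, so both counts equal $1$.
\end{proof}

By \eqref{E:rel1}, conjugation by $S^\mu$ turns the factor of a wall $H$ into the factor of $H+\mu$. Hence
\begin{equation}\label{E:cov}
S^\mu R(P',P)=R(P'+\mu,P+\mu)S^\mu .
\end{equation}
For a regular point $P$ of a slab and $\mu\in\tX$, define
\[
\bX_P^\mu=S^\mu R(P-\mu,P)=R(P,P+\mu)S^\mu .
\]
Proposition \ref{P:flat} and \eqref{E:cov} give, for $P'$ in the same slab,
\begin{equation}\label{E:comm}
\bX_P^\mu\bX_P^\nu=\bX_P^{\mu+\nu},\qquad \bX_P^\de=q,\qquad \bX_{P'}^\mu=R(P',P)\,\bX_P^\mu\,R(P',P)^{-1}.
\end{equation}

\subsection{The fundamental chamber}
Let
\[
C=\{P=(p,\ka):\ \al_i^\vee(P)>0\text{ for all }i\in\tI,\ \ 0<\ka<1/r\}.
\]
By \eqref{E:sum}, we have $0<\be^\vee<1$ on $C$ for every edge label $\be$. So the convex set $C$ meets no wall, and $\bX^\mu:=\bX_P^\mu$ is independent of $P\in C$. We make $M$ a $\cP$-module by letting $X^\mu$ act as $\bX^\mu$.

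\begin{prop}\label{P:daha}
\begin{enumerate}
\item The Leibniz rule \eqref{E:leibniz} holds for all $f\in\cP$, $m\in M$ and $i\in\tI$.
\item For $i\in I$, we have $\bX^{-\om_i}[\id,\la]=[\id,\la-\om_i]-[s_i,\la-\om_i]$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $P\in C$ with $\be^\vee(P)\notin\Z$ for every affine root $\be$. Take it so close to the origin that $|\be^\vee(s_iP)|<1$ for all edge labels. The only wall between $P$ and $s_iP$ is then $H_{\al_i,0}$, so
\[
R(s_iP,P)=1+B_{\al_i},\qquad R(P,s_iP)=1-B_{\al_i}.
\]

(1) The $\mu\in\tX$ such that \eqref{E:leibniz} holds for $f=X^\mu$ and all $m$ form a subgroup. The group $\tX$ is generated by the $\mu$ with $(\overline{\al}_i^{\,\vee},\mu)=1$. For such $\mu$ the rule reads $(D_i-1)\bX^\mu=\bX^{s_i\mu}D_i$.

The points $s_iP$ and $P-\mu$ lie in the strip $-1<\al_i^\vee<0$. Join them inside this strip by a path that is generic together with its image under $s_i$. Applying \eqref{E:rel1} and \eqref{E:rel3} to each factor, we get
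\[
N_iR(P-\mu,s_iP)=R(s_iP-s_i\mu,P)N_i .
\]
Now \eqref{E:rel2} and \eqref{E:cov} give
\begin{align*}
(D_i-1)\bX^\mu&=R(P,s_iP)\,N_i\,S^\mu R(P-\mu,s_iP)\,(1+B_{\al_i})\\
&=R(P,s_iP)\,S^{s_i\mu}R(s_iP-s_i\mu,P)\,D_i=\bX^{s_i\mu}D_i .
\end{align*}

(2) By \eqref{E:cov}, $\bX^{-\om_i}=(1-B_{\al_i})S^{-\om_i}R(s_iP+\om_i,P)$. The edges leaving $\id$ have labels $\al_j$, $j\in I$. For these, $0<\al_j^\vee<1$ at both $P$ and $s_iP+\om_i$. So $R(s_iP+\om_i,P)$ fixes $[\id,\la]$, and the formula follows.
\end{proof}

\subsection{Structure theorems}\label{SS:main}
Fix $\mu\in X$, a point $P\in C$, and a generic path from $P-\mu$ to $P$. Let $H_{\be_1,m_1},\dots,H_{\be_n,m_n}$ be the walls it crosses, in order. For $x\in W_a$, let $\cA(x,\mu)$ be the set of subsets $J=\{j_1<\dots<j_s\}$ of $\{1,\dots,n\}$ for which there is a chain of edges
\[
x=x_0\xrightarrow{\be_{j_1}}x_1\xrightarrow{\be_{j_2}}\cdots\xrightarrow{\be_{j_s}}x_s .
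\]
Define $\tau_J\in W$, $\xi_J\in Q^Y$, $\nu_J\in X$ and $k_J\in\Z$ by
\begin{equation}\label{E:stat}
\tau_Jt_{\xi_J}=x_s,\qquad \nu_J+k_J\de=x^{-1}\mu+\sum_{a=1}^sm_{j_a}\,x_{a-1}^{-1}\be_{j_a}.
\end{equation}
Let $\sgn(J)=(-1)^c$, where $c$ counts the crossings $j\in J$ at which $\be_j^\vee$ increases. Expanding $\bX^{-\mu}=R(P,P-\mu)S^{-\mu}$ by \eqref{E:step} gives
\[
\bX^{-\mu}[x,\la]=\sum_{J\in\cA(x,\mu)}\sgn(J)\,[\tau_Jt_{\xi_J},\la-\nu_J-k_J\de].
\]

\begin{thm}\label{T:main}
The map $\Phi$ is $\cP$-linear. That is, for all $x\in W_a$ and $\la,\mu\in X$,
\begin{equation}\label{E:main}
X^{-\mu}F_x(\la)=\sum_{J\in\cA(x,\mu)}\sgn(J)\,q^{-k_J}F_{\tau_Jt_{\xi_J}}(\la-\nu_J).
\end{equation}
\end{thm}

The proof rests on an analogue at $v=0$ of the orthogonality of Macdonald polynomials.

\begin{lem}\label{L:orth}
\begin{enumerate}
\item For each $\si\in W$, some $\si t_\xi$ is reached from $\id$ by steps $x\mapsto s_ix$ that decrease $\li$. Hence $[\id,\la]$ generates $M_\la$ under the $D_i$.
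\item If $M_\nu\times M_\la$ carries a nonzero bilinear form $b$ with $b(D_im,m')=b(m,D_im')$ for all $i\in\tI$, then $\la=-w_0\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\li(yx)=\li(x)-\ell(y)$. Then every letter of a reduced word for $y$ decreases $\li$, so $D_y[x,\la]=[yx,\la]$. Let $\xi\in Q^Y$ be regular dominant. Then $t_{-\xi}=w_0u$ with $\ell(w_0)+\ell(u)=\ell(t_{\pm\xi})=2\hgt\xi$. The observation applies to $(y,x)=(u,\id)$, $(t_{-\xi},\id)$ and $(t_\xi,w_0)$.

The first pair takes us from $\id$ to $w_0t_{-\xi}$, and from there we descend to any $\si t_{-\xi}$. This proves (1). The other two pairs give
\[
D_{t_{-\xi}}[\id,\la]=q^{(\la,\xi)}[\id,\la],\qquad D_{t_\xi}[w_0,\nu]=q^{-(w_0\nu,\xi)}[w_0,\nu].
\]
The operator $D_{t_\xi}=D_{u^{-1}}D_{w_0}$ has rank at most one on $M_\nu$, so $q^{-(w_0\nu,\xi)}$ is its only nonzero eigenvalue. The functional $b(\cdot,[\id,\la])$ is nonzero by (1), and composing it with $D_{t_\xi}$ multiplies it by $q^{(\la,\xi)}$. Thus $(\la+w_0\nu,\xi)=0$ for all regular dominant $\xi$, which proves (2).
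\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We construct a $\cP$-linear map $\Psi:M\to\cP$, and then show that $\Psi=\Phi$.

\emph{Step 1: two pairings.} Put $\cP_\la=\Phi(M_\la)$. By Proposition \ref{P:char}, $\cP=\bigoplus_\la\cP_\la$, each summand is stable under the $D_i$, and $\cP_0=\Q(q)$. Let $\phi:\cP\to\cP_0$ be the projection. Then $\phi D_i=\phi$, and so $\phi\Phi D_i=\phi\Phi$. For $f,g\in\cP$ and $m\in M$ define
\[
b_0(f,g)=\phi(fg),\qquad b(f,m)=\phi\Phi(fm).
\]
Replace $f$ by $s_i(f)$ in the Leibniz rule on $M$, and apply $\phi\Phi$. Since $D_if=s_i(f)+(f-s_i(f))/(1-X^{-\al_i})$, we obtain $b(f,D_im)=b(D_if,m)$. The same argument applies to $b_0$. Pulling back along $\Phi$ and using Lemma \ref{L:orth}(2), we find
\begin{equation}\label{E:orth}
b(\cP_\nu,M_\la)=0=b_0(\cP_\nu,\cP_\la)\quad\text{unless }\la=-w_0\nu .
\end{equation}

\emph{Step 2: $b_0$ is nondegenerate.} Its radical is an ideal of $\cP$ stable under all $D_i$. It is therefore stable under all $s_i$, and hence under the translations $t_\xi$. The monomials are joint eigenvectors of the $t_\xi$ with distinct eigenvalues, so the radical is spanned by monomials. Monomials are units and $b_0(1,1)=1$, so the radical is zero.

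\emph{Step 3: the map $\Psi$.} By \eqref{E:orth} and Step 2, $b_0$ is a perfect pairing between the finite-dimensional spaces $\cP_{-w_0\la}$ and $\cP_\la$. So for $m\in M_\la$ there is a unique $\Psi(m)\in\cP_\la$ with $b(f,m)=b_0(f,\Psi(m))$ for all $f\in\cP$. The operators $X^\mu$ and $D_i$ are self-adjoint for both $b$ and $b_0$. By nondegeneracy, $\Psi$ commutes with them.

\emph{Step 4: normalization.} For $\la\notin X_-$ we have $\cP_\la=0$, so $\Psi$ and $\Phi$ both vanish on $M_\la$. Let $\la\in X_-$. Then $\Psi[\id,\la]$ lies in $D_{w_0}\cP_\la=\Q(q)F_\id(\la)$. By Lemma \ref{L:orth}(1), $\Psi=c(\la)\Phi$ on $M_\la$ for some scalar $c(\la)$. We have $c(0)=b(1,[\id,0])=1$.

Put $\la'=\la-\om_i$ and apply $\Psi$ to Proposition \ref{P:daha}(2):
\[
c(\la)X^{-\om_i}F_\id(\la)=c(\la')\big(F_\id(\la')-F_{s_i}(\la')\big).
\]
Compare the coefficients of $X^{\la'}$ using Proposition \ref{P:char}(3). Since $(q)_{\la'}=(1-q^{-(\la',\al_i^Y)})(q)_\la$, we get $c(\la')=c(\la)$. Hence $c=1$ on $X_-$.
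\end{proof}

The recurrences determine the characters.

\begin{prop}\label{P:unique}
Let $f$ be a $\cP$-linear map from $M$ to a $\cP$-module, vanishing on $M_\la$ for all $\la\notin X_-$. Then $f(m)=\Phi(m)\,f[\id,0]$.
\end{prop}

\begin{proof}
It suffices to show that $\ker\Phi$ lies in $M'=\sum_{\la\notin X_-}\cP M_\la$. By the Leibniz rule, $M'$ is stable under all $D_j$. By Proposition \ref{P:char}(2), $\ker\Phi$ is spanned by the $M_\la$ with $\la\notin X_-$ and by the elements $n_x=[x,\la]-[xs_i,\la]$, where $\la\in X_-$, $i\in I$ and $s_i\la=\la$. Fix such $\la$ and $i$. A right translation of $x$ multiplies $n_x$ by a power of $q$.

We have $n_\id=\bX^{-\om_i}[\id,\la+\om_i]\in M'$. Suppose that $n_x\in M'$ and $\li(s_jx)<\li(x)$. If $\overline{x^{-1}\al_j}\ne-\al_i$, then $n_{s_jx}=D_jn_x$ by \eqref{E:up}. Otherwise $s_jx=xs_it_{k\al_i^Y}$ for some $k$, and $n_{s_jx}=-n_x$. So $n_{s_jx}\in M'$ in both cases, and Lemma \ref{L:orth}(1) finishes the proof.
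\end{proof}

We also obtain scalar difference equations for the classical global Weyl modules. For dominant $\mu$, let $\chi_\mu$ be the irreducible character with highest weight $\mu$.

\begin{cor}\label{C:scalar}
For dominant $\mu$ and all $\la\in X$,
\[
\chi_\mu F_\id(\la)=\sum_{J\in\cA(\id,-\mu)}\sgn(J)\,q^{-k_J}F_{t_{\xi_J}}(\la-\nu_J).
\]
\end{cor}

\begin{proof}
Apply $D_{w_0}$ to \eqref{E:main} for the weight $-\mu$. We have $D_{w_0}F_{\tau t_\xi}=F_{t_\xi}$ and $D_{w_0}X^\mu=\chi_\mu$, and $F_\id(\la)$ is $W$-invariant.
\end{proof}

\section{Nonsymmetric $q$-Whittaker functions}\label{S:whitt}

Here we rewrite Theorem \ref{T:main} in terms of $\Om$, and compare the resulting operators with limits of Dunkl operators.

\subsection{The eigenfunction equations}
Let $\LL=\Q(q^{1/2e})$, where $e$ is a positive integer with $e(X,X)\subset\Z$. Let $\cV$ be the space of formal series
\[
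f=\sum_{\si\in W} f_\si e_\si,\qquad f_\si=\Theta(Z)^{-1}\sum_{\la\in X}q^{\frac{(\la,\la)}2}Z^{-\la}f[\si,\la],\qquad f[\si,\la]\in\LL[X].
\]
We identify $f$ with the linear map $M\to\LL[X]$ given by its coefficients. The series $\Om$ of \eqref{E:Omega} corresponds to $\Phi$. The \emph{support} of $f$ is the set of $\la$ with $f(M_\la)\ne0$.

The shifts $\Ga_\nu$, $\nu\in X$, act by $\Ga_\nu(Z^\la)=q^{(\la,\nu)}Z^\la$ and $\Ga_\nu(\Theta^{-1})=q^{(\nu,\nu)/2}Z^\nu\Theta^{-1}$. Hence
\begin{equation}\label{E:dict}
(Z^{-\xi}\Ga_\nu f)[\si,\la]=q^{\frac{(\xi,\xi)}2-(\la,\xi)}f[\si,\la-\xi+\nu].
\end{equation}
A \emph{matrix difference operator} is a $W\times W$ matrix whose entries are finite $\LL$-linear combinations of the $Z^{-\xi}\Ga_\nu$. For $\mu\in X$, $\ga\in\De_+$ and $l\in\Z$, define such operators by
\begin{align*}
(\sft^\mu f)_\si&=\Ga_{-\si^{-1}\mu}f_\si,\\
(\sfb_{\ga,l}f)_\si&=\Ga_{-l\si^{-1}\ga}\,f_{s_\ga\si}&&\text{if an edge labeled $\ga$ leaves $\si$},\\
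(\sfc_{\ga,l}f)_\si&=q^{-ld_\ga}Z^{\si^{-1}\ga^Y}\Ga_{-l\si^{-1}\ga}\,f_{s_\ga\si}&&\text{if an edge labeled $\ga^*$ leaves $\si$}.
\end{align*}
The remaining components of $\sfb_{\ga,l}f$ and $\sfc_{\ga,l}f$ are zero. Then
\[
\sft^\mu f=f\circ S^{-\mu},\qquad \sfb_{\ga,l}f=f\circ S^{l\ga}B_\ga,\qquad \sfc_{\ga,l}f=f\circ S^{(r_\ga-l)\ga^*}B_{\ga^*}.
\]
The first two identities are immediate from \eqref{E:step} and \eqref{E:dict}. For the third, put $m=r_\ga-l$ and $\al=-\si^{-1}\ga$. Along a quantum edge,
\[
S^{m\ga^*}B_{\ga^*}[\si,\la]=[s_\ga\si t_{\al^Y},\la-m(\al+d_\ga\de)]=q^{md_\ga-(\la,\al^Y)}[s_\ga\si,\la-m\al].
\]
This agrees with \eqref{E:dict}, because $\al^Y=r_\ga\al$ and $(\al^Y,\al^Y)=2r_\ga d_\ga$.

Define $\hY_P^\mu f=f\circ\bX_P^{-\mu}$. Take a generic path from $P=(p,\ka)$ to $P+\mu$ along which $\ka$ is constant. Then
\begin{equation}\label{E:product}
\hY_P^\mu=U_1U_2\cdots U_n\,\sft^\mu,
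\end{equation}
where $U_j$ is the factor of the $j$th crossing. For a crossing in the direction of $\ga\in\De_+$, this factor is
\begin{equation}\label{E:factors}
\begin{cases}
1-\sfb_{\ga,l}&\text{at the wall }(\ga^\vee,p)=l,\\
1+\sfc_{\ga,l}&\text{at the wall }(\ga^\vee,p)=l-r_\ga(1-\ka).
\end{cases}
\end{equation}
For the opposite direction we take the inverse, which changes the sign of $\sfb$ or $\sfc$. We write $\hY^\mu=\hY^\mu_P$ for $P\in C$.

\begin{thm}\label{T:eigen}
We have $\hY^\mu\hY^\nu=\hY^{\mu+\nu}$ and $\hY^\mu\Om=X^{-\mu}\Om$. No other matrix difference operator sends $\Om$ to $X^{-\mu}\Om$. Every $f\in\cV$ supported on $X_-$ with $\hY^\mu f=X^{-\mu}f$ for all $\mu$ lies in $\LL[X]\,\Om$.
\end{thm}

\begin{proof}
The first sentence follows from \eqref{E:comm} and Theorem \ref{T:main}, and the last from Proposition \ref{P:unique}. For the second, suppose that a finite sum $\sum a_{\tau,\xi,\eta}Z^{-\xi}\Ga_{\xi+\eta}\Om_\tau$ with coefficients in $\LL$ vanishes. By \eqref{E:dict}, for all $\la$,
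\[
\sum_{\tau,\eta}\Big(\sum_\xi a_{\tau,\xi,\eta}\,q^{\frac{(\xi,\xi)}2-(\la,\xi)}\Big)F_\tau(\la+\eta)=0 .
\]
For all sufficiently antidominant $\la$, the $F_\tau(\la+\eta)$ that occur are linearly independent. So each inner sum vanishes on a translate of $X_-$. By linear independence of characters, all $a_{\tau,\xi,\eta}$ are zero.
\end{proof}

\subsection{Limits of Dunkl operators}\label{SS:limit}
We recall the difference Dunkl operators $Y^\mu$, $\mu\in X$, acting on functions of the $Z^\xi$, $\xi\in Q^Y$. For $\ga\in\De_+$ and $l\in\Z$, put $z=q^{-ld_\ga}Z^{\ga^Y}$ and
\[
G_{\ga,l}=\frac{v^{-1}-vz^{-1}}{1-z^{-1}}-\frac{v^{-1}-v}{1-z^{-1}}\,\Ga_{-l\ga}s_\ga .
\]
The hyperplanes $(\ga^\vee,p)=l$ cut $X_\R$ into alcoves. Let $A_\circ$ be the fundamental one, and take a gallery of alcoves $A_\circ=A_0,\dots,A_n=A_\circ+\mu$. Then
\begin{equation}\label{E:dunkl}
Y^\mu=G_1\cdots G_n\,\Ga_{-\mu},
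\end{equation}
where $G_j=G_{\ga,l}^{\pm1}$ if the $j$th step crosses $(\ga^\vee,p)=l$ in the direction $\pm\ga$. This is the usual product of operators $T_i^{\pm1}$ with the reflections moved to the right; see \cite[\S3.2]{Ch} and \cite{RY}.

The limit is taken in three steps. First, write the operator as a matrix acting on the vectors $(\si^{-1}f)_{\si\in W}$. Thus $a(Z)\Ga_\nu w$ has the entry $\si^{-1}(a)\Ga_{\si^{-1}\nu}$ in position $(\si,w^{-1}\si)$. Second, substitute
\begin{equation}\label{E:subst}
Z^\xi\mapsto v^{-2\hgt\xi}Z^\xi,\qquad \Ga_\nu\mapsto v^{-(2\rho^\vee,\nu)}\Ga_\nu,\qquad\text{where }2\rho^\vee=\sum_{\al\in\De_+}\al^\vee .
\end{equation}
Third, set $v=0$. We write $\bY^\mu$ for the limit of $Y^\mu$. In case $\du$ this is the procedure, with equal parameters, by which the $q$-Toda Dunkl operators are defined in \cite{CO}. Their existence in that case is proved there.

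Consider the convex set
\[
C'=\{(p,\ka):\ 1-1/r<\ka<1,\ \ 0<(\ga^\vee,p)<1-r_\ga(1-\ka)\text{ for all }\ga\in\De_+\}.
\]
It meets no wall, and $C'=C$ if $r=1$.

\begin{thm}\label{T:limit}
The limit $\bY^\mu$ exists and equals $\hY_P^\mu$ for $P\in C'$. In particular, $\bY^\mu=\hY^\mu$ if $r=1$.
\end{thm}

\begin{proof}
We take the limit one factor at a time; compare \cite{KNOS} for minuscule weights in simply-laced types. For an alcove $A$ and $p\in A$, put
\[
n(A,\si)=\ell(\si)+\sum_{\eta\in\De_+}\lfloor(\eta^\vee,\si^{-1}p)\rfloor ,
\]
and let $n_A$ be the diagonal matrix with entries $v^{n(A,\si)}$. We have $n(A_\circ+\mu,\si)=(2\rho^\vee,\si^{-1}\mu)$. So after the substitution \eqref{E:subst}, the matrix of \eqref{E:dunkl} is
\[
(n_{A_0}^{-1}G_1n_{A_1})\cdots(n_{A_{n-1}}^{-1}G_nn_{A_n})\,\sft^\mu .
\]

Suppose that a step from $A$ to $A'$ crosses $(\ga^\vee,p)=l$ in the direction $\ga$. Write $\si^{-1}\ga=\pm\al$ with $\al\in\De_+$, and put $h=\hgt\al^Y$, $k=\ell(s_\ga\si)-\ell(\si)$ and $u=q^{\pm ld_\ga}Z^{-\al^Y}$. Since $A'=s_\ga A+l\ga$,
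\[
n(A',\si)-n(A,\si)=\pm1,\qquad n(A',s_\ga\si)-n(A,\si)=k-l(2\rho^\vee,\si^{-1}\ga).
\]
The last term cancels the power of $v$ acquired by $\Ga_{-l\si^{-1}\ga}$. So the $\si$-component of $n_A^{-1}G_{\ga,l}n_{A'}f$ is
\begin{align*}
&(1-v^{2h}u)^{-1}\big((1-v^{2h+2}u)f_\si-(1-v^2)v^{k-1}\Ga_{-l\al}f_{s_\ga\si}\big)&&\text{if }\si^{-1}\ga=\al,\\
&(1-v^{2h}u)^{-1}\big((1-v^{2h-2}u)f_\si+(1-v^2)v^{k+2h-1}u\,\Ga_{l\al}f_{s_\ga\si}\big)&&\text{if }\si^{-1}\ga=-\al.
\end{align*}
By Lemma \ref{L:edges}, the exponents $k-1$ and $k+2h-1$ are nonnegative in their respective cases, and they vanish exactly on edges. The term $v^{2h-2}u$ survives at $v=0$ exactly when $\al$ is simple. This is also the condition for $(\sfc_{\ga,l}\sfb_{\ga,l}f)_\si$ to be nonzero, and then it equals $uf_\si$.

Thus $n_A^{-1}G_{\ga,l}n_{A'}$ is a power series in $v$ with constant term $(1+\sfc_{\ga,l})(1-\sfb_{\ga,l})$. This constant term is invertible, so the factor for the reverse step tends to its inverse.

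Finally, take a path through the gallery, at a level $\ka<1$ so close to $1$ that it starts in $C'$ and crosses the two walls \eqref{E:factors} with the same $(\ga,l)$ consecutively. The product \eqref{E:product} is then the product of the limits just computed.
\end{proof}

\begin{rem}
For $\fg=\mathfrak{sl}_2$ we get $\hY^\om=(1+\sfc_{\al,1})(1-\sfb_{\al,1})\sft^\om$. This sends $(f_\id,f_s)$ to $\big(\Ga_{-\om}(f_\id-f_s),\ \Ga_\om(f_s+Z^{-\al}(f_\id-f_s))\big)$, in agreement with \cite[\S5.2]{FMO}.
\end{rem}

\subsection{Passing between slabs}
Suppose now that $r>1$, so we are in case $\ut$ and $\al^Y=\al^\vee$. Then $C$ and $C'$ are separated by the levels $\ka_j=1-j/r$, $1\le j<r$. Fix such a $j$, and let $I_s\subset I$ index the short simple roots. The operators
\[
y_i=q^{-j}Z^{-\al_i^\vee}\Ga_{j\al_i}\qquad(i\in I_s)
\]
commute with one another. For $p\in X_\R$ put
\[
g(p)=\prod_{i\in I_s}\big(q^{\lceil(\al_i^\vee,p)\rceil}y_i;q\big)_\infty,\qquad g_p=\mathrm{diag}\big(g(\si^{-1}p)\big)_{\si\in W}.
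\]
Here $(y;q)_\infty\in\Q(q)[[y]]$ is the series with constant term $1$ satisfying $(y;q)_\infty=(1-y)(qy;q)_\infty$. We compute with formal power series in the $Z^{-\al_i^\vee}$. Similar factors occur in the scalar time translation operators of Di Francesco and Kedem \cite{DK} for classical types.

\begin{lem}\label{L:dilog}
Let $(p,\ka_j)$ be regular, and let $P_\pm=(p,\ka_j\pm\epsilon)$ for small $\epsilon>0$. Then $g_p\hY^\mu_{P_-}=\hY^\mu_{P_+}g_p$.
\end{lem}

\begin{proof}
For $\xi\in Q^Y$ and $\nu\in X$, conjugation by $Z^\xi\Ga_\nu$ multiplies $y_i$ by $q^{-(\al_i^\vee,\nu+j\xi/r)}$. The exponent is an integer, so
\begin{equation}\label{E:g}
Z^\xi\Ga_\nu\,g(p)=g(p-\nu-j\xi/r)\,Z^\xi\Ga_\nu .
\end{equation}
In particular $\sft^\mu g_p=g_{p+\mu}\sft^\mu$.

Take a path from $p$ to $p+\mu$ that is generic for the hyperplanes cut out by the walls at level $\ka_j$. Between crossings the matrix $g_p$ is constant. Consider a crossing of $(\ga^\vee,p)=a$ in the direction $\ga\in\De_+$, from a nearby point $p'$ to its mirror image $p''$. Let $U_\pm$ be the contribution of this crossing to \eqref{E:product} at level $\ka_j\pm\epsilon$. It suffices to prove that
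\begin{equation}\label{E:local}
g_{p'}U_-=U_+g_{p''}.
\end{equation}
Indeed, reverse crossings follow by inversion, and the product then telescopes.

If the wall of $\sfb=\sfb_{\ga,l}$ is this hyperplane, then $a=l$. If the wall of $\sfc=\sfc_{\ga,l}$ is this hyperplane, then $a=l-jr_\ga/r$. Since $p'=s_\ga p''+a\ga$, formula \eqref{E:g} gives, in the respective cases,
\begin{equation}\label{E:off}
g_{p'}\sfb=\sfb\,g_{p''},\qquad g_{p'}\sfc=\sfc\,g_{p''}.
\end{equation}
If $\ga$ is long, only one of these cases occurs. Then $U_-=U_+$ and $g_{p'}=g_{p''}$, so \eqref{E:local} holds.

If $\ga$ is short, then $a\in\Z$ and both cases occur, with $\sfb=\sfb_{\ga,a}$ and $\sfc=\sfc_{\ga,a+j}$. The wall of $\sfc$ is $(\ga^\vee,p)=a+r(\ka-\ka_j)$. Hence
\[
U_-=(1+\sfc)(1-\sfb),\qquad U_+=(1-\sfb)(1+\sfc).
\]
By \eqref{E:off}, it remains to check that $g_{p'}(1-\sfc\sfb)=(1-\sfb\sfc)g_{p''}$. All these matrices are diagonal. There are three cases for the entry at $\si$.
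\begin{itemize}
\item If $\si\al_i=\ga$ for some $i$, then $\sfc\sfb=0$ and $\sfb\sfc=q^ay_i$. The exponent $\lceil(\si\al_i^\vee,\cdot)\rceil$ passes from $a$ to $a+1$.
\item If $\si\al_i=-\ga$ for some $i$, then $\sfc\sfb=q^{-a}y_i$ and $\sfb\sfc=0$. The exponent passes from $1-a$ to $-a$.
\item Otherwise both products vanish and no exponent changes.
\end{itemize}
In each case the identity follows from $(y;q)_\infty=(1-y)(qy;q)_\infty$.
\end{proof}

Choose a path from $C$ to $C'$ that meets each level $\ka_j$ once, at a regular point. To each part of it inside a slab, from $P$ to $P'$, attach the operator $f\mapsto f\circ R(P,P')$. This is a finite product of factors $1\pm\sfb_{\ga,l}$ and $1\pm\sfc_{\ga,l}$. To each point $(p,\ka_j)$ attach $g_p$. Let $\cG$ be the product of all these operators, from right to left.

\begin{thm}\label{T:gauge}
Let $r>1$. Then $\bY^\mu=\cG\hY^\mu\cG^{-1}$. The series $\cG\Om$ is a well-defined nonzero element of $\cV$, and
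\[
\bY^\mu(\cG\Om)=X^{-\mu}\,\cG\Om\qquad(\mu\in X).
\]
On the other hand, $\bY^{-\om_i}\Om\ne X^{\om_i}\Om$ for $i\in I_s$.
\end{thm}

\begin{proof}
The first assertion follows from \eqref{E:comm}, Theorem \ref{T:limit} and Lemma \ref{L:dilog}.

Let $Q_s=\sum_{i\in I_s}\Z_{\ge0}\al_i$. Let $\cV'\subset\cV$ consist of the series supported on finitely many translates of $X_-+Q_s$. It contains $\Om$ and is stable under matrix difference operators. Since $I_s\ne I$, the real span of $Q_s$ contains no nonzero dominant vector. So for any $\la$, only finitely many $\eta\in Q_s$ satisfy $\la-\eta\in X_-$. It follows that only finitely many satisfy $\la-\eta\in X_-+Q_s$. By \eqref{E:dict}, $y_i$ translates supports by $(r-j)\al_i$. Therefore power series in the $y_i$ act on $\cV'$, each coefficient being a finite sum. Thus $\cG$ acts invertibly on $\cV'$, and the second assertion follows from Theorem \ref{T:eigen}.

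For the last assertion, it suffices by Theorem \ref{T:eigen} to show that $\bY^{-\om_i}\ne\hY^{-\om_i}$. Consider the terms containing exactly the power $Z^{-\al_i^\vee}$ in the $(\id,\id)$ entry of $\hY_P^{-\om_i}$. They come from chains from $\id$ to $t_{\al_i^\vee}$, and the only such chain is $\id\to s_i\to t_{\al_i^\vee}$. Take a path from $P$ to $P-\om_i$ along which $\al_i^\vee$ decreases. It crosses the wall of $\sfb_{\al_i,0}$ and then that of $\sfc_{\al_i,l}$, where $l=r-1$ if $P\in C$ and $l=0$ if $P\in C'$. The resulting term is $-q^{-l}Z^{-\al_i^\vee}\Ga_{\om_i+l\al_i}$, which is different in the two cases.
\end{proof}

\section{Equivariant $K$-theory}\label{S:K}

In this section we are in case $\ut$, and we translate Theorem \ref{T:main} into geometry. Let $G\supset B\supset T$ be the simply connected group of $\fg$, a Borel subgroup and a maximal torus.

\subsection{The inverse Chevalley formula}
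We use the conventions of \cite{KNS,LNOS} for the semi-infinite Schubert varieties $\bQ(x)$, $x\in W_a$, their line bundles $\cO(\nu)$, and the $(T\times\C^*)$-equivariant $K$-group. Two known facts are needed.

First, consider functions of $\Lambda\in X$ modulo those that vanish for all sufficiently dominant $\Lambda$. The $K$-group embeds into this space, linearly over the equivariant scalars, by
\[
[\cO_{\bQ(x)}(\nu)]\mapsto\big(\Lambda\mapsto\ch H^0(\bQ(x),\cO(\Lambda+\nu))\big).
\]
See \cite{KNS}, or the summaries in \cite[\S2]{O} and \cite[\S1]{KNO}.

Second, for dominant $\Lambda$,
\[
\ch H^0(\bQ(x),\cO(\Lambda))=F_x(w_0\Lambda)^*,\qquad\text{where }(q^kX^\mu)^*=q^{-k}e^{-\mu}.
\]
For $x\in W$ this follows from \cite[Theorems A and B]{K1} and \cite[\S4.2]{FMO}. The extension to $W_a$ is \cite[Proposition D.1]{KNS}.

Applying $*$ to \eqref{E:main} with $\la=w_0\Lambda$, we obtain the following.

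\begin{cor}\label{C:K}
For every $G$, every $\mu\in X$ and every $x\in W_a$,
\begin{equation}\label{E:K}
e^\mu\,[\cO_{\bQ(x)}]=\sum_{J\in\cA(x,\mu)}\sgn(J)\,q^{k_J}\,[\cO_{\bQ(\tau_Jt_{\xi_J})}(-w_0\nu_J)].
\end{equation}
\end{cor}

\subsection{Decorated quantum walks}
Let $\fg$ be simply-laced. We recall the formula of \cite[\S3.3]{LNOS}. Take any gallery from $A_\circ$ to $A_\circ+\mu$. Suppose that its $t$th step crosses $(\ga_t,p)=l_t$ in the direction of the root $\ga_t\in\De$, and put $l'_t=(\ga_t,\mu)-l_t$.

A \emph{decorated quantum walk} $\si=\si_0,\dots,\si_n$ makes one of the following moves at step $t$:
\begin{itemize}
\item it stays in place;
\item it follows a Bruhat or quantum edge to $\si_t=s_{\ga_t}\si_{t-1}$;
\item it stays in place with a decoration, which is allowed if $-\si_{t-1}^{-1}\ga_t$ is simple.
\end{itemize}
The sign of the walk is the product of $-\sgn\ga_t$ over Bruhat steps, $\sgn\ga_t$ over quantum steps, and $-1$ over decorated steps. Let $\qwt_t$ be the sum of the positive roots $\pm\si_{u-1}^{-1}\ga_u$ over the quantum and decorated steps $u\le t$. Let $\wt_t=-l'_t\,\si_{t-1}^{-1}\ga_t$ if step $t$ follows an edge, and $\wt_t=0$ otherwise. Put $\qwt=\qwt_n$, $\wt=\si^{-1}\mu+\sum_t\wt_t$, and
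\[
\deg=\frac{(\qwt,\qwt)}2+\sum_t(\wt_t,\qwt_t)-\sum_{t\text{ quantum}}\sgn(\ga_t)\,l'_t-\sum_{t\text{ decorated}}l'_t .
\]
The next statement is \cite[Theorem 1.1]{LNOS} outside type $E_8$, and it is conjectured there in type $E_8$.

\begin{thm}\label{T:E8}
For every simply-laced $G$, including $E_8$,
\[
e^\mu\,[\cO_{\bQ(\si)}]=\sum\pm\,q^{\deg}\,[\cO_{\bQ(\si_nt_{\qwt})}(-w_0(\wt+\qwt))],
\]
where the sum is over all decorated quantum walks, taken with their signs.
\end{thm}

\begin{proof}
Since $r=1$, we may take $P\in C$ with $\ka$ close to $1$. In \eqref{E:K}, use a path that follows the gallery translated by $-\mu$. Put $\ga=\sgn(\ga_t)\ga_t$ and $l=-\sgn(\ga_t)\,l'_t$. At step $t$ the path crosses the two walls $H_{\ga,l}$ and $H_{\ga^*,1-l}$. It crosses $H_{\ga^*,1-l}$ first exactly when $\ga_t\in\De_+$.

A set $J$ may contain neither of these crossings, one of them, or both. By Lemma \ref{L:edges}, it can contain both exactly when $-\si_{t-1}^{-1}\ga_t$ is simple. Letting this case correspond to a decoration, we get a sign-preserving bijection from $\cA(\si,\mu)$ to the decorated quantum walks, with $\tau_J=\si_n$ and $\xi_J=\qwt$.

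Suppose that the chain is at $\si_{t-1}t_\xi$ before step $t$, and let $\al=\pm\si_{t-1}^{-1}\ga$ be positive. By \eqref{E:stat}, step $t$ adds the following to $\nu_J+k_J\de$:
\begin{align*}
&l\al+l(\al,\xi)\de&&\text{(Bruhat step)},\\
&(1-l)\al+(1-l)\big(1+(\al,\xi)\big)\de&&\text{(quantum step)},\\
&\al+\big(1+(\al,\xi)-l'_t\big)\de&&\text{(decorated step)}.
\end{align*}
If $\ga_t$ is negative, the third line is the sum of the first two. If $\ga_t$ is positive, the Bruhat edge is taken after $\xi$ has become $\xi+\al$, which adds a further $2l\de$.

On the other side, $\wt_t$ equals $l\al$, $-l\al$ and $0$ in these three cases. So $\wt+\qwt$ grows by $l\al$, $(1-l)\al$ and $\al$. The statistic $\deg$ grows by
\[
l(\al,\xi),\qquad 1+(\al,\xi)-l(\al,\xi+\al)+l,\qquad 1+(\al,\xi)-l'_t .
\]
These increments agree with the ones above. Hence $\nu_J=\wt+\qwt$ and $k_J=\deg$.
\end{proof}

\subsection{Quantum $K$-theory}
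Let $G$ be arbitrary again. The ring $QK_T(G/B)$ is a deformation of $K_T(G/B)$ that is free of rank $|W|$ over $R(T)[[\sfQ]]$. Here $\sfQ=(\sfQ^{\al_i^\vee})_{i\in I}$ are the Novikov variables. As in \cite{BHIKY}, put
\[
L(\nu)=\prod_{i\in I}[G\times^B\C_{\om_i}]^{-(\al_i^\vee,\nu)},
\]
with products and inverses taken in $QK_T(G/B)$. Kato's isomorphism \cite{K2} identifies $QK_T(G/B)$ with the $K$-group of $\bQ(\id)$ at $q=1$. It sends $e^{-\mu}[\cO_{\bQ(t_\xi)}(-w_0\nu)]$ to $e^\mu\sfQ^\xi L(\nu)$; see \cite[Theorem 2.1 and Lemma 3.1]{BHIKY}.

\begin{thm}\label{T:QK}
For every dominant $\mu$, the relation
\begin{equation}\label{E:QK}
\sum_{J\in\cA(\id,-\mu)}\sgn(J)\,\sfQ^{\xi_J}L(\nu_J)=\chi_\mu
\end{equation}
holds in $QK_T(G/B)$, where $\chi_\mu\in R(T)$. The ring $QK_T(G/B)$ is the quotient of $R(T)[L(\om_i)^{\pm1}:i\in I][[\sfQ]]$ by these relations for $\mu=\om_i$, $i\in I$.
\end{thm}

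\begin{proof}
Translate Corollary \ref{C:scalar} into $K$-theory as in Corollary \ref{C:K}, set $q=1$, and apply Kato's isomorphism. This gives \eqref{E:QK}.

We next compute its reduction modulo $\sfQ$. Each $\xi_J$ is a sum of positive coroots. If $\xi_J=0$, then $J$ has no quantum edge and $k_J=0$. For sufficiently antidominant $\la$ we may therefore set $q=0$ in Corollary \ref{C:scalar}, and we get
\[
\chi_\mu\,\chi_{w_0\la}=\sum_{J:\,\xi_J=0}\sgn(J)\,\chi_{w_0(\la-\nu_J)}.
\]
By the Weyl character formula, $\sum_{\xi_J=0}\sgn(J)X^{-\nu_J}=\chi_\mu$. So modulo $\sfQ$, the relations for the fundamental weights give the classical presentation $K_T(G/B)=R(T)\otimes_{R(G)}R(T)$.

We finish with Nakayama's lemma, as in \cite{MNS}. Let $A$ be the quotient ring in the statement. It is $\sfQ$-adically complete, being a quotient of a complete Noetherian ring. The natural map $A\to QK_T(G/B)$ is an isomorphism modulo $\sfQ$. Lifts of an $R(T)$-basis of $A/\sfQ A$ therefore generate $A$ over $R(T)[[\sfQ]]$, and they map to a basis of $QK_T(G/B)$. Hence the map is an isomorphism.
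\end{proof}

\section{The $\mathfrak{sp}_4$-case}\label{S:C2}

We illustrate the construction in the untwisted case with $\al_1=\ve_1-\ve_2$, $\al_2=2\ve_2$ and $r=2$. For $p=p_1\ve_1+p_2\ve_2$, the chamber $C$ is given by $0<p_2<p_1<\ka<1/2$.

\subsection{The recurrence}
Take $\ka$ small and decrease $p_1$ by $1$. The path crosses six walls, located at
\[
p_1=p_2,\quad 0,\quad -p_2,\quad 2\ka+p_2-1,\quad 2\ka-p_2-1,\quad \ka-1 .
\]
Moving the shift past the last three factors by \eqref{E:cov}, we get
\begin{multline*}
\bX^{\ve_1}=(1-B_{\de-2\ve_1})(1-B_{\de-\ve_1-\ve_2})(1-B_{\de-\ve_1+\ve_2})\\
\times S^{\ve_1}(1+B_{\ve_1+\ve_2})(1+B_{2\ve_1})(1+B_{\ve_1-\ve_2}).
\end{multline*}
Write $t_i=t_{\al_i^\vee}$. For $x=\id$, Theorem \ref{T:main} reads
\begin{multline}\label{E:C2}
X^{\ve_1}F_\id(\la)=F_\id(\la+\ve_1)+(F_{s_1}-F_{t_1})(\la+\ve_2)+(F_{s_1s_2}-F_{s_1t_2})(\la-\ve_2)\\
+(F_{s_1s_2s_1}-F_{s_1s_2t_1}+F_{s_1t_1t_2}-F_{t_1t_2})(\la-\ve_1).
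\end{multline}
For example, let $\la=-\ve_1$ and put $a=X^{\ve_1+\ve_2}+X^{\ve_1-\ve_2}$. The left side is $(X^{2\ve_1}+a+1)/(1-q)$. The four groups of terms on the right are $1$, $0$, $a$ and $(X^{2\ve_1}+qa+q)/(1-q)$.

\subsection{The quantum $K$-relation}
Applying $D_{w_0}$ to \eqref{E:C2} erases the finite parts of the subscripts, and the last two terms cancel. With $\sfQ_i=\sfQ^{\al_i^\vee}$, the relation \eqref{E:QK} becomes
\[
L(-\ve_1)+(1-\sfQ_1)L(-\ve_2)+(1-\sfQ_2)L(\ve_2)+(1-\sfQ_1)L(\ve_1)=\chi_{\om_1}.
\]
This is the minuscule relation of \cite{KN,BHIKY} in type $C_2$.

\end{document}
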